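\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact Stability Boundaries and Vortex Lattices in a Two-dimensional
Array of Oscillators with Propagation Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the two stability boundaries of a plane of phase oscillators with
natural frequency $w$, coupling strength $K$, coupling radius $r_0$, and signal
speed $v$. In the continuum limit we prove that a synchronized state of
frequency $\Omega$ is linearly stable exactly when
$\Omega r_0/v\le 2.0815\ldots$, whatever the other parameters. This settles the
continuum form of a conjecture of Jeong, Ko, and Moon. We also prove that, as
$r_0/v\to\infty$, stable rolls exist for every $K<\pi w$, while for $K>\pi w$
all frequency-locked patterns with large $|\Omega|r_0/v$ in a box of side
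proportional to $r_0$ are unstable. Finally, we construct square and rhombic
lattices of phase singularities, of any angle, as exact solutions of the
continuum model at long delays.\\
PACS numbers: 05.45.Xt, 47.54.-r, 89.75.Kd
\end{abstract}
\maketitle

In nervous tissue and many other oscillatory media, signals travel at a finite
speed. When all delays are equal, the stability of synchrony among phase
oscillators is decided by a simple exact criterion \cite{ys}. When the delay
grows with distance, synchrony can give way to traveling waves
\cite{crook,zanette}. In two dimensions, Jeong, Ko, and Moon \cite{jkm} observed
rolls, square and rhombic arrays of phase singularities, spirals, and targets.
Their simulations show a coupling $K_{c1}$ below which synchrony is lost and a
coupling $K_{c2}$ above which the patterns disappear. They conjectured that the
first boundary corresponds to a fixed value of $\Theta=\Omega r_0/v$, which they
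measured as about $2.26$. They gave no formula for the second, and they ascribed
the singularities to the discreteness of the array. Later analysis has
concentrated on rings \cite{ssa,ss,rings,ruschel}. There Sethia, Sen, and Atay
\cite{ssa} obtained a synchronization criterion, relying on numerics to exclude
oscillatory instabilities and to identify the critical mode, and Sethia and Sen
\cite{ss} located the Hopf boundaries of traveling waves numerically. Related
two-dimensional studies use a constant phase lag in place of the delay
\cite{lag,torus}.

Here we derive both boundaries for the two-dimensional model with its delays
kept in full. The first is obtained for all parameter values and the second in
the limit of long delays. We also show that the square and rhombic patterns
exist without any discreteness. No simulation is used.

The model of Ref.~\cite{jkm} is
\begin{equation}
\dot\theta_{\bf n}(t)=w+\frac{K}{N_0}\sum_{0<|{\bf j}|\le r_0}\frac1{|{\bf j}|}
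\sin\left[\theta_{{\bf n}+{\bf j}}(t-|{\bf j}|/v)-\theta_{\bf n}(t)\right],
\label{lattice}
\end{equation}
where ${\bf n},{\bf j}\in\mathbb Z^2$, $N_0=\sum_{0<|{\bf j}|\le r_0}1/|{\bf j}|$,
and $w,K,v>0$. Like the analytical part of that work, we use the continuum
limit; we return to the lattice at the end. Measure length in units of $r_0$ and
time in units of $r_0/v$, and put $a=wr_0/v$, $\kappa=Kr_0/v$. Then
\begin{equation}
\partial_t\theta({\bf x},t)=a+\kappa\int
\sin[\theta({\bf x}+{\bf y},t-|{\bf y}|)-\theta({\bf x},t)]\,d\mu({\bf y}),
\label{model}
\end{equation}
where $d\mu=d^2y/(2\pi|{\bf y}|)$ on the unit disk. The operator
$G_z\varphi({\bf x})=\int e^{-z|{\bf y}|}\varphi({\bf x}+{\bf y})\,d\mu$
multiplies a Fourier mode of wave number $k$ by
\begin{equation}
H(z,k)=\int_0^1e^{-zs}J_0(ks)\,ds=\frac1\pi\int_0^\pi h(z-ik\cos\vartheta)\,d\vartheta,
\qquad h(z)=\frac{1-e^{-z}}z.
\label{H}
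\end{equation}

A \emph{locked state} is a solution $\theta=\Theta t+\phi({\bf x})$. With
$u=e^{i\phi}$, it obeys
\begin{equation}
\Theta=a+\kappa\im(\bar u\,G_{i\Theta}u).
\label{lock}
\end{equation}
Perturbations $e^{\lambda t}\psi({\bf x})$ satisfy
\begin{equation}
(\lambda/\kappa+m)\psi=\tfrac12\bar u\,G_{\lambda+i\Theta}(u\psi)
+\tfrac12u\,G_{\lambda-i\Theta}(\bar u\psi),\qquad m=\re(\bar u\,G_{i\Theta}u).
\label{lin}
\end{equation}
The state is \emph{unstable} if Eq.~(\ref{lin}) has a bounded solution
$\psi\neq0$ with $\re\lambda>0$. The plane waves $\phi={\bf p}\cdot{\bf x}$ are
called planar solutions if $p=|{\bf p}|=0$ and rolls otherwise. For these,
$\psi=e^{i{\bf q}\cdot{\bf x}}$ gives $D(\lambda,{\bf q})=0$, where
\begin{equation}
D=\frac\lambda\kappa+\re H(i\Theta,p)-\tfrac12H(\lambda+i\Theta,|{\bf p}+{\bf q}|)
-\tfrac12H(\lambda-i\Theta,|{\bf p}-{\bf q}|).
\label{D}
\end{equation}
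A plane wave is \emph{stable} if the only root with $\re\lambda\ge0$ and
${\bf q}\in\mathbb R^2$ is the phase shift $\lambda=0$, ${\bf q}=0$, and this
root is simple in $\lambda$.

The phase diagram and the patterns are described by three results. Let
$\Theta_c=2.0815\ldots$ be the first positive zero of
\begin{equation}
M(\Theta)=\int_0^1s^2\cos\Theta s\,ds
=\frac{(\Theta^2-2)\sin\Theta+2\Theta\cos\Theta}{\Theta^3}.
\end{equation}

\textbf{(A)} \emph{For all $a,\kappa>0$, a planar solution is stable if
$\Theta\le\Theta_c$ and unstable if $\Theta>\Theta_c$. A stable one exists if and
only if}
\begin{equation}
K\ge K_{c1}=\frac{\Theta_c}{1-\cos\Theta_c}\left(w-\frac{\Theta_cv}{r_0}\right),
\label{Kc1}
\end{equation}
\emph{and its frequency is then unique.}

\textbf{(B)} \emph{Fix the ratio $K/w$ and a length $\ell>0$.
(i) If $K>\pi w$, there is a number $R$, independent of $a$, such that every
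locked state with $|\Theta|\ge R$ for which $u$ has two independent periods of
length at most $\ell$ is unstable.
(ii) If $K<\pi w$, then for every sufficiently large $a$ there is a stable roll
that fits the periodic square of side $\ell$. It has $\Theta/a\to1$ and
$p-\Theta\to\pi/2$ as $a\to\infty$.}

\textbf{(C)} \emph{Let ${\bf e}_1,{\bf e}_2$ be any two nonparallel unit vectors.
For every sufficiently large $a$ and every $K$, there is a locked state with
$\Omega=w$ and $u=Z/|Z|$, where}
\begin{equation}
Z=\sin(p\,{\bf e}_1\cdot{\bf x})+i\sin(p\,{\bf e}_2\cdot{\bf x})+O(a^{-1/2})
\label{Z}
\end{equation}
\emph{uniformly in ${\bf x}$, and $3\pi/4\le p-a\le\pi$. The function $Z$ is
continuous and doubly periodic, and vanishes exactly where both sines do. These
points are phase singularities with alternating winding numbers $\pm1$.}

\medskip
We begin with the proof of \textbf{(A)}. For a planar solution Eq.~(\ref{lock})
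reads
\begin{equation}
a=\Theta+\kappa\,(1-\cos\Theta)/\Theta,
\label{freq}
\end{equation}
which forces $\Theta>0$. On $(0,\pi]$ we have $M'<0$, and
$M(\pi/2)>0>M(2.1)$. Suppose $\Theta\le\Theta_c$. For any nonnegative, strictly
decreasing function $b$ on $(0,1]$ with $s^2b$ integrable,
\begin{equation}
\int_0^1b(s)\,s^2\cos\Theta s\,ds>0.
\label{rearr}
\end{equation}
This is clear for $\Theta\le\pi/2$. Otherwise put $s_0=\pi/(2\Theta)$. Then
$[b(s)-b(s_0)]\cos\Theta s>0$ for $s\ne s_0$, so the integral exceeds
$b(s_0)M(\Theta)\ge0$.

Now let $\Gamma(z)=\int_0^1(1-e^{-zs})\cos\Theta s\,ds$. For real $\nu$ with
$0<|\nu|\le2\pi$, the choice $b=(1-\cos\nu s)/s^2$ gives $\re\Gamma(i\nu)>0$. For
$|\nu|>2\pi$, direct integration gives
\[
\re\Gamma(i\nu)\ge\frac{\sin\Theta}\Theta-\frac{|\nu|}{\nu^2-\Theta^2}>0.41-0.18.
\]
The function $\re\Gamma$ is harmonic and tends to $\sin\Theta/\Theta>0$ at
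infinity in the right half-plane. By the minimum principle it is positive for
$\re z\ge0$, $z\ne0$. Since
\[
D=\frac\lambda\kappa+\frac1\pi\int_0^\pi\Gamma(\lambda-iq\cos\vartheta)\,d\vartheta,
\]
we get $\re D>0$ for $\re\lambda\ge0$ unless $\lambda=q=0$. Oscillatory and
stationary instabilities are thus excluded together \cite{abs}. Taking $b=1/s$
in Eq.~(\ref{rearr}) shows that $\partial_\lambda D(0,0)>0$. It also shows that
the right side of Eq.~(\ref{freq}) increases on $(0,\Theta_c]$, so a root in this
interval is unique and exists exactly under condition (\ref{Kc1}).

For $\Theta>\Theta_c$ it suffices to find ${\bf q}$ with $D(0,{\bf q})<0$,
because $D$ is real for real $\lambda$ and tends to $+\infty$ with $\lambda$. If
$\Theta\le\pi$, use $D(0,{\bf q})=M(\Theta)q^2/4+O(q^4)$. If $\pi<\Theta<2\pi$,
use $D(0,{\bf q})\to\sin\Theta/\Theta<0$ as $q\to\infty$. If $\Theta\ge2\pi$,
take $q=\Theta$. The identity
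$[x(J_0\cos x+J_1\sin x)]'=J_0\cos x$ gives
\[
\Theta D(0,{\bf q})=\sin\Theta-\Theta\,[J_0(\Theta)\cos\Theta+J_1(\Theta)\sin\Theta].
\]
For $x\ge2\pi$, the error bounds for Hankel's expansions \cite{dlmf} show that
$\sqrt{\pi x/2}\,J_0(x)$ and $\sqrt{\pi x/2}\,J_1(x)$ lie within $0.07$ of
$\cos(x-\pi/4)$ and $\sin(x-\pi/4)$. Hence
$\Theta D\le1-2(0.70-0.14)<0$. This proves (A).

\medskip
The other two results rest on some properties of $H$, which we collect next. For
$\re z\ge0$, Eq.~(\ref{H}) and $|J_0(x)|\le\min(1,Cx^{-1/2})$ give
\begin{equation}
|H(z,k)|\le\frac2{|z|-k}\quad(|z|>k),\qquad
|H(z,k)|\le\frac C{\sqrt{1+|z|+k}}.
\label{bound}
\end{equation}
For $\re z\ge-2$, $\im z\ge0$, and $k\ge1$, we have uniformly
\begin{equation}
H(z,k)=\frac{F(z-ik)}{\sqrt{2\pi k}}+O(1/k),\qquad
F(z)=e^{-i\pi/4}\int_0^1\frac{e^{-zs}}{\sqrt s}\,ds.
\label{asym}
\end{equation}
Indeed, $J_0(x)-\sqrt{2/(\pi x)}\cos(x-\pi/4)$ is absolutely integrable on
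$(0,\infty)$ and contributes $O(1/k)$. One exponential in the cosine gives the
main term. The other gives $O(1/k)$, because $F(z)=O((1+|z|)^{-1/2})$, as one
sees by splitting the integral at $s=1/|z|$ and integrating by parts.

Write $F(-i\delta)=f(\delta)+ig(\delta)$ for real $\delta$, so that
$f(\delta)=\int_0^1s^{-1/2}\cos(\delta s-\pi/4)\,ds$. For $\delta>0$, extending
the integral to infinity and rotating the contour of the tail yields
\begin{equation}
f+ig=\sqrt{\pi/\delta}-ie^{i(\delta-\pi/4)}\int_0^\infty(1+iy)^{-1/2}e^{-\delta y}dy.
\label{fresnel}
\end{equation}
The last integral has modulus below $1/\delta$ and argument in $(-\pi/4,0)$.
Therefore
\begin{equation}
g(3\pi/4)<0<g(\pi),\qquad f>0\ \text{ on }[3\pi/4,\pi].
\label{gsign}
\end{equation}
On $I=[0,3\pi/4]$ the cosine in $f$ is nonnegative, so $f''<0$ and $g'>0$ there.
Outside $I$ we have $f<1.58$. For $|\delta|\ge3\pi/4$ this follows from
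Eq.~(\ref{fresnel}) and the evenness of $|f+ig|$, and on $[-3\pi/4,0]$ we have
$f\le\sqrt2$. From $\cos x\ge1-x^2/2$ we get $f(\pi/2)\ge2-7\pi^2/240>1.71$. Also
$f'(\pi/4)>0$, and
\[
0<-f'(\pi/2)=\int_0^{1/2}\left(\sqrt{\tfrac12+s}-\sqrt{\tfrac12-s}\right)
\sin\frac{\pi s}2\,ds<\frac\pi{30}.
\]
So the maximum of $f$ lies in $(\pi/4,\pi/2)$, and by concavity
$\max f\le f(\pi/2)+\pi^2/120<f(\pi/2)+0.09$. It follows that
\begin{equation}
f(\delta_1)+f(\delta_2)<2f(\pi/2)\quad\text{if }\delta_1+\delta_2\ge\pi,\quad
(\delta_1,\delta_2)\ne(\pi/2,\pi/2).
\label{concave}
\end{equation}
If both points lie in $I$, this follows from the tangent line at $\pi/2$.
Otherwise it follows from $1.58+0.09<1.71$.

The constant $\pi$ in (B) comes from the following fact.

\textbf{(F)} \emph{If $\beta>2/\pi$, then $H(\zeta,k)\ne i\beta$ for all
$\re\zeta\ge0$ and $k\ge0$. If $0<\beta<2/\pi$, then $H(\zeta_0,0)=i\beta$ for
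some $\zeta_0$ with $\re\zeta_0>0$.}

For the first part we show that $\im h\le(2/\pi)(1+\re h)$ in the right
half-plane; $H$ inherits this inequality through the average in Eq.~(\ref{H}).
By the maximum principle we need only consider
$h(-i\nu)=[\sin\nu+i(1-\cos\nu)]/\nu$. The case $\nu\le0$ is trivial. For $\nu>0$
we need $\nu+\sin\nu-\frac\pi2(1-\cos\nu)\ge0$. This expression vanishes at $0$
and $\pi$. Its derivative
$2\cos\frac\nu2\,(\cos\frac\nu2-\frac\pi2\sin\frac\nu2)$ has the signs $+,-,+$ on
$(0,2\pi)$, with the second change at $\pi$. For $\nu\ge2\pi$ the expression is
at least $\pi-1$.

For the second part put $\zeta=x-iy$. The equation $h=i\beta$ becomes
$\beta y=1-e^{-x}\cos y$ and $\beta x=-e^{-x}\sin y$. Eliminating $\beta$ gives
$x(e^x-\cos y)=-y\sin y$. For $y\in[\pi,2\pi]$ this has a unique root
$x(y)\ge0$, which is continuous and vanishes only at the endpoints. Along this
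curve $\beta$ passes from $2/\pi$ to $0$, which proves (F).

\medskip
We now prove \textbf{(B)(i)}. Put $\beta=2w/K<2/\pi$. It suffices to show that
any sequence of such states with $|\Theta|\to\infty$ contains an unstable one. We
work in $L^2$ of the period cell, with $\langle\cdot\rangle$ the cell average. By
Parseval's identity and Eq.~(\ref{bound}), $\langle|G_{i\Theta}u|^2\rangle\to0$.
Hence $\langle m^2\rangle\to0$, and averaging Eq.~(\ref{lock}) gives
$\Theta/a\to1$.

Any unit disk is covered by cells lying in a disk of radius $1+2\ell$, and
$|m|\le1$. Splitting $\mu$ at radius $\epsilon$ therefore gives
\[
\|G_0(m^2)\|_\infty\le\epsilon+(1+2\ell)^2\langle m^2\rangle/(2\epsilon),
\]
so the left side tends to zero. For $\re\zeta\ge0$, the Cauchy--Schwarz
inequality and the symmetry of $G_0$ give
$\langle|mG_\zeta\varphi|^2\rangle\le\langle|\varphi|^2G_0(m^2)\rangle$. Thus
$\|mG_\zeta\|\to0$ in operator norm.

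Set $\lambda=i\Theta+\zeta$ and $\psi=u\varphi$, with $\zeta$ in a closed disk
about the point $\zeta_0$ of (F), inside the open right half-plane.
Equation~(\ref{lin}) becomes $S\varphi=G_\zeta\varphi$, where
\[
S=2\lambda/\kappa+2m-\bar u^2G_{\zeta+2i\Theta}\,u^2=i\beta+2m+o(1)
\]
in operator norm. Since $m$ is real, $\|S^{-1}\|\le2/\beta$ eventually. The
operator $B=S^{-1}G_\zeta$ is compact and analytic in $\zeta$. With
$B_0=G_\zeta/(i\beta)$,
\[
B-B_0=-(i\beta)^{-1}S^{-1}(S-i\beta)G_\zeta\to0
\]
uniformly on the disk.

The eigenvalues of $1-B_0$ are $1-H(\zeta,k)/(i\beta)$, where $k$ runs over the
lengths of the reciprocal lattice vectors. They have modulus at least $1/2$ for
$k$ beyond a fixed bound. Distinct reciprocal vectors are at least $2\pi/\ell$
apart, so along a subsequence the remaining values of $k$ converge to a finite
set. Each of the corresponding functions of $\zeta$ has isolated zeros. We can
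therefore fix a small circle about $\zeta_0$ on which $(1-B_0)^{-1}$, and hence
$(1-B)^{-1}$, is eventually uniformly bounded.

If $1-B$ were invertible throughout the interior, the maximum principle would
give the same bound at $\zeta_0$. This is eventually impossible, since
$1-B_0(\zeta_0)$ annihilates the constants. So $1-B(\zeta)$ has a null vector
$\varphi$ at some $\zeta$ with $\re\zeta>0$. The kernel of $G_z$ lies in
$L^{4/3}$, and $|\lambda/\kappa+m|$ is bounded below. Two applications of Young's
inequality to Eq.~(\ref{lin}) give $\psi\in L^4$ and then $\psi\in L^\infty$.
This proves (B)(i).

\medskip
For \textbf{(B)(ii)}, where $\beta=2w/K>2/\pi$, we first choose the roll. The
gaps between the lengths of vectors in $(2\pi/\ell)\mathbb Z^2$ tend to zero at
infinity, as the points $(n,j)$ with $0\le j\le2\sqrt n$ show. For large $a$ we
can thus pick ${\bf p}$ in this lattice with
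\[
p=a+\kappa g(\pi/2)/\sqrt{2\pi a}+O(1),\qquad \sin(2p-3\pi/4)\ge1/2.
\]
Put $\Theta=p-\delta$ with $\delta\in I$. By Eq.~(\ref{asym}), condition
(\ref{lock}) takes the form
$\kappa[g(\delta)-g(\pi/2)]/\sqrt{2\pi a}+O(1)=0$, with a remainder continuous in
$\delta$. Since $g'>0$, there is a root $\delta=\pi/2+O(a^{-1/2})$. For large $a$
this roll satisfies
\begin{equation}
\sin\chi\ge0,\qquad\chi=\Theta+p-\pi/4.
\label{chi}
\end{equation}
Now take any sequence $a\to\infty$ and any roots $(\lambda,{\bf q})$ of $D$ with
$\re\lambda\ge0$. We show in three steps that eventually $\lambda=0$ and
${\bf q}=0$.

First, $\lambda=O(\sqrt p)$. Suppose that $\lambda-i\Theta$ and
$|{\bf p}-{\bf q}|$ had finite limits $\zeta$ and $k$ along a subsequence. Then
Eqs.~(\ref{D}) and (\ref{bound}) would give $H(\zeta,k)=i\beta$, contradicting
(F). The symmetry $(\lambda,{\bf q})\to(\bar\lambda,-{\bf q})$ gives the same
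conclusion for $\lambda+i\Theta$ and $|{\bf p}+{\bf q}|$. All three $H$ terms in
$D$ therefore tend to zero, so $\lambda=o(p)$. By Eq.~(\ref{bound}) these terms
are then $O(p^{-1/2})$, which proves the claim.

Second, we localize the root. Define
\[
\eta_{1,2}=|{\bf p}\pm{\bf q}|-p,\qquad\sigma=\eta_1+\eta_2\ge0,\qquad
z_1=\lambda-i\eta_1,\qquad z_2=\bar\lambda-i\eta_2=\bar z_1-i\sigma.
\]
Put $N=\sqrt{2\pi p}$ and $P(z,\eta)=NH(z+i\Theta+i\eta,\,p+\eta)$. The equation
$D=0$ is exactly
\begin{equation}
2N\lambda/\kappa=[P(z_1,\eta_1)-P(0,0)]+\overline{[P(z_2,\eta_2)-P(0,0)]}.
\label{char}
\end{equation}
Let $E(z)=F(z-i\pi/2)$. We claim that $P(z_j,\eta_j)-E(z_j)\to0$. If
$p+\eta_j\le p/2$, both terms tend to zero, by the first bound in
Eq.~(\ref{bound}) and the decay of $F$. Otherwise Eq.~(\ref{asym}) gives
$P=(1+\eta_j/p)^{-1/2}F(z_j-i\delta)+o(1)$. Along subsequences, either
$z_j\to\infty$ and both terms tend to zero, or $z_j$ is bounded and
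$\eta_j=O(\sqrt p)$. The claim follows in each case.

The real part of Eq.~(\ref{char}) now gives
$\re E(z_1)+\re E(z_2)\ge2f(\pi/2)-o(1)$. In the right half-plane,
$\re E\le\max f<2f(\pi/2)$ and $E$ vanishes at infinity. So $z_1$ and $z_2$ stay
bounded. For fixed $\sigma\ge0$, the function $\re E(z)+\re E(\bar z-i\sigma)$ is
harmonic in $z$, and at $z=-i\nu$ it equals $f(\pi/2+\nu)+f(\pi/2+\sigma-\nu)$.
By Eq.~(\ref{concave}) and the strong maximum principle, it is less than
$2f(\pi/2)$ for $\re z\ge0$ unless $z=\sigma=0$. Hence
$\Delta=|z_1|+|z_2|\to0$ and $\eta_j=O(\sqrt p)$.

Third, we show that $\Delta=0$. This requires a correction to Eq.~(\ref{asym}).
Let $Q(z,k)=H(z+ik,k)$ and $j(k)=e^{-ik}J_0(k)$. Integrating
$\partial_s[se^{-zs}j(ks)]$ over $[0,1]$ gives
\begin{equation}
Q+zQ_z+kQ_k=e^{-z}j(k).
\label{euler}
\end{equation}
For bounded $z$, $Q$ and its $z$ derivatives are $O(k^{-1/2})$. So
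Eq.~(\ref{euler}) and its derivatives give $Q_k,Q_{zk}=O(k^{-3/2})$ and
$kQ_{kk}=e^{-z}j'(k)+O(k^{-3/2})$, where
\[
j'(k)=-e^{-ik}(J_1+iJ_0)=-2i(2\pi k)^{-1/2}e^{-2ik+i\pi/4}+O(k^{-3/2}).
\]
Since $P(z,\eta)=NQ(z-i\delta,p+\eta)$, for $|z|\le1$ and $\eta=O(\sqrt p)$ we
obtain
\begin{equation}
P_z=O(1),\qquad P_\eta,P_{z\eta}=O(1/p),\qquad
\re P_{\eta\eta}(0,\eta)=-\frac2p\sin(\chi+2\eta)+O(p^{-3/2}).
\label{deriv}
\end{equation}
Equation~(\ref{char}) then gives
$N|\lambda|/\kappa\le C\Delta+C|\lambda|/p$. Since $N/\kappa$ is of order
$p^{-1/2}$, it follows that $|\lambda|,|\eta_j|\le C\sqrt p\,\Delta$.
Consequently the real part of Eq.~(\ref{char}) reads
\begin{equation}
0\le\Sigma_1+\Sigma_2+O(\Delta^2/\sqrt p),
\label{split}
\end{equation}
where $\Sigma_1=\sum_j\re[P(z_j,0)-P(0,0)]$ and
$\Sigma_2=\sum_j\re[P(0,\eta_j)-P(0,0)]$.

Write $z_{1,2}=z_0\pm id$, where $z_0=\re\lambda-i\sigma/2$ and $d$ is real. By
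Eq.~(\ref{asym}), $P(\cdot,0)\to E$ near the origin, with all derivatives.
Moreover $E'(0)=-g'+if'$ and $\re E''(0)=-f''$, the derivatives of $f$ and $g$
being taken at $\pi/2$. Taylor's formula gives
\[
\Sigma_1=-2g'\re\lambda+f'\sigma+f''d^2+o(|z_0|+d^2)\le-c\,(|z_0|+d^2)
\]
with a constant $c>0$, since $g'>0$, $f'<0$, and $f''<0$. In $\Sigma_2$,
replacing $\eta_2$ by $-\eta_1$ costs $O(\sigma/p)$. Integrating the last
relation in Eq.~(\ref{deriv}) twice then gives
\[
\Sigma_2=-\frac{\sin\chi}p(1-\cos2\eta_1)+O(\sigma/p)+O(\Delta^2/\sqrt p).
\]
The first term is nonpositive by Eq.~(\ref{chi}), which is the reason for our
choice of $p$. The remainders here and in Eq.~(\ref{split}) are
$o(|z_0|+d^2)$. So Eq.~(\ref{split}) eventually forces $z_0=d=0$. Then
$\Delta=0$, $\lambda=0$, and $|{\bf p}\pm{\bf q}|=p$, which implies ${\bf q}=0$.
Finally, $\partial_\lambda D(0,0)=1/\kappa+(g'+o(1))/N>0$. This completes the
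proof of (B).

\medskip
We turn to the vortex lattices of \textbf{(C)}. By Eq.~(\ref{lock}), it suffices
to solve
\begin{equation}
G_{ia}u=\rho Z,\qquad u=Z/|Z|,\qquad\rho>0,
\label{fixed}
\end{equation}
an equation in which $K$ does not appear. Constants below may depend on the angle
between ${\bf e}_1$ and ${\bf e}_2$. Put $p=a+\delta$ with
$\delta\in[3\pi/4,\pi]$, and let ${\bf X}=p{\bf x}$,
$\xi_j={\bf e}_j\cdot{\bf X}$, and $Z_0=\sin\xi_1+i\sin\xi_2$ \cite{ansatz}. We
use functions that are $2\pi$-periodic in each $\xi_j$ and obey
\begin{equation}
Z(-\xi_1,-\xi_2)=-Z(\xi_1,\xi_2),\qquad Z(\xi_2+\pi,\xi_1)=iZ(\xi_1,\xi_2).
\label{class}
\end{equation}
Both changes of variable are isometries of the ${\bf X}$ plane, so radial
convolutions preserve this class. Together with the periods, they act
transitively on the sites $\xi\in\pi\mathbb Z^2$, where every continuous member
of the class vanishes.

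The second symmetry, applied twice, allows only wave vectors
$n_1{\bf e}_1+n_2{\bf e}_2$ with $n_1+n_2$ odd. If $n_1n_2\ne0$, the length $k$
of such a vector exceeds $\big||n_1|-|n_2|\big|\ge1$. So $k=1$ only for
$\pm{\bf e}_1,\pm{\bf e}_2$, and all other modes have $k\ge k_2$ for some
$k_2>1$. By Eq.~(\ref{class}), the $k=1$ part of a function $u$ is
$\langle u\bar Z_0\rangle Z_0$. Thus
\begin{equation}
G_{ia}u=\rho Z_0+p^{-1}Tu,\qquad\rho=H(ia,p)\langle u\bar Z_0\rangle,
\label{decomp}
\end{equation}
where $T$ annihilates the $k=1$ modes and multiplies the others by $pH(ia,pk)$.

To estimate $T$, put $b=a/p<1$. For $k\ge k_2$,
\[
pH(ia,pk)=(k^2-b^2)^{-1/2}-U,\qquad U=\int_p^\infty e^{-ibs}J_0(ks)\,ds.
\]
Two integrations by parts, using $J_0=J_1'+J_1/x$ and $J_1=-J_0'$, give
$(1-b^2/k^2)U=-e^{-ia}J_1(pk)/k+O(k^{-5/2})$. Hence, uniformly in $a$, the
multiplier of $T$ is
\begin{equation}
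(1+k^2)^{-1/2}+e^{-ia}J_1(pk)/k+O(k^{-5/2}).
\label{mult}
\end{equation}
This also holds trivially at $k=1$. The first term is convolution with
$Y({\bf X})=e^{-|{\bf X}|}/(2\pi|{\bf X}|)$. The second is, up to a phase,
convolution with the indicator of a disk of radius $p$ divided by its perimeter.
It maps functions with $|u|\le1$ to functions with Lipschitz constant at most
one. The third also gives a bounded Lipschitz constant, by the Cauchy--Schwarz
inequality and $\sum k^{-3}<\infty$. So for $|u|\le1$,
\begin{equation}
Tu=Y*u+W,\qquad W(0)=0,\qquad|\nabla W|\le C.
\label{T}
\end{equation}
In particular, the periodic functions $Tu$ are uniformly bounded and
equicontinuous.

We first solve a regularized problem. Fix $0<\nu\le a^{-1/4}$. For continuous $V$
in the class with $\|V\|_\infty\le a^{-1/4}$, put $Z=Z_0+V$ and
$u=Z/\max(|Z|,\nu)$. By Eq.~(\ref{asym}),
\begin{equation}
\sqrt{2\pi p}\,\rho=\langle|Z_0|\rangle\,[f(\delta)+ig(\delta)]+o(1)
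\label{rho}
\end{equation}
as $a\to\infty$, uniformly in $V$, $\delta$, and $\nu$. Consider the continuous
map
\[
(V,\delta)\mapsto\big(Tu/(p\rho),\ \Pi(\delta-\im\rho)\big),
\]
where $\Pi$ is the projection onto $[3\pi/4,\pi]$. By Eqs.~(\ref{gsign}),
(\ref{T}), and (\ref{rho}), its first component is $O(a^{-1/2})$ and its range is
relatively compact. For large $a$, Schauder's theorem gives a fixed point. The
signs of $g$ in Eq.~(\ref{gsign}) exclude both endpoints for $\delta$. Hence
$\im\rho=0$, and $\rho>0$ because $f>0$.

Now let $\nu\to0$ at fixed $a$. Along a subsequence, $\delta$ and $\rho$
converge, $Z$ converges uniformly, and $u$ converges weak-$*$. The limit
satisfies $G_{ia}u=\rho Z$ and
\[
Z=Z_0+\varepsilon Tu,\qquad0<\varepsilon=1/(p\rho)=O(a^{-1/2}),
\]
with $|u|\le1$, and with $u=Z/|Z|$ wherever $Z\ne0$.

It remains to show that $Z$ vanishes only at the sites. Outside fixed small disks
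around them this is clear for large $a$, and by symmetry we need only treat the
origin. There $Y*u$ need not be Lipschitz, so we separate its logarithmic part
\cite{ks}. Let ${\bf X}=r{\bf e}$ with $|{\bf e}|=1$ and $r<1/2$. Since $u$ is
odd,
\[
Y*u({\bf X})=\int[Y({\bf X}'-{\bf X})-Y({\bf X}')]\,u({\bf X}')\,d^2X'.
\]
The region $|{\bf X}'|<2r$ contributes $O(r)$. Outside it, the bracket is
$-{\bf X}\cdot\nabla Y({\bf X}')+O(r^2/|{\bf X}'|^3)$. Moreover, $-\nabla Y$
differs by an integrable function from ${\bf X}'/(2\pi|{\bf X}'|^3)$ restricted
to the unit disk. Identify $\mathbb C$ with $\mathbb R^2$, and let $A_0$ be the
invertible Jacobian matrix of $Z_0$ at the origin. Then
\begin{equation}
\frac{Z(r{\bf e})}r=A(r){\bf e}+{\bf E},\qquad
A(r)=A_0+\frac\varepsilon{2\pi}\int_r^1\frac{dr'}{r'}
\oint u(r'{\bf e}')\,{\bf e}'^{\,T}d{\bf e}',
\label{core}
\end{equation}
with $|{\bf E}|\le C(\varepsilon+r^2)$.

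Let $s(r)$ and $s_*$ be the least singular values of $A(r)$ and $A_0$. Choose
$r_1$ small and then $a$ large, so that $|{\bf E}|\le s_*/20$ for $r\le r_1$ and
$s(r_1)>s_*/2$. We claim that $s$ increases with $\tau=\ln(1/r)$ as long as
$r\le r_1$ and $s\ge s_*/2$. In that range $|{\bf E}|\le s/10$, so
$u=(A{\bf e}+{\bf E})/|A{\bf e}+{\bf E}|$.

Both $A$ and $s$ are Lipschitz in $\tau$. At a point where both are
differentiable, take unit vectors with $A{\bf n}=s{\bf n}'$ and
$A^T{\bf n}'=s{\bf n}$. The function $|A{\bf n}|-s$ of $\tau$ has a minimum at
that point. So for almost every $\tau$ in the range,
\[
\frac{ds}{d\tau}=\frac\varepsilon{2\pi}\oint({\bf n}'\cdot u)({\bf e}\cdot{\bf n})\,d{\bf e}
\ge\frac{\varepsilon s}{2\pi}\oint
\left[\frac{({\bf e}\cdot{\bf n})^2}{1.1}-\frac19\right]\frac{d{\bf e}}{|A{\bf e}|}.
\]
The weight $1/|A{\bf e}|$ is a nondecreasing function of
$({\bf e}\cdot{\bf n})^2$. By Chebyshev's integral inequality, the weighted mean
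of $({\bf e}\cdot{\bf n})^2$ is therefore at least $1/2$, and $ds/d\tau>0$.

Thus $s$ never falls to $s_*/2$, and $|Z|\ge0.45\,s_*r$ for $0<r\le r_1$. So
Eq.~(\ref{fixed}) holds everywhere off the sites. The winding numbers are those
of $Z_0$, because $Z$ is close to $Z_0$ on the circles of radius $r_1$. This
proves (C).

\medskip
The stable waves in (A) and (B) carry over to the discrete model
(\ref{lattice}). Fix $a$, $\kappa$, $\ell>2$, and one such wave fitting the
square of side $\ell$. Take a periodic $L\times L$ array with $r_0=L/\ell$, and
let $L\to\infty$. Equations (\ref{lock})--(\ref{D}) hold with $H$ replaced by a
lattice sum $H_L$. Spread each lattice weight uniformly over its cell. The
resulting kernels converge in $L^1$ to that of $G_z$, locally uniformly in $z$,
by dominated convergence. Spreading multiplies $H_L$ by a factor that tends to
one at each fixed wave vector. This factor stays bounded away from zero at
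${\bf q}\pm{\bf p}$ for all ${\bf q}$ in the Brillouin zone.

The $\Theta$ derivative of the frequency equation is
$\kappa\,\partial_\lambda D(0,0)>0$, so the lattice has a wave with the same
${\bf p}$ and a nearby frequency. Since $\re H(i\Theta,p)>0$, Eq.~(\ref{bound})
excludes roots with $\re\lambda\ge0$ for all $q$ above a fixed bound, once $L$ is
large. For the finitely many remaining ${\bf q}$, such roots obey
$|\lambda|\le2\kappa$, and Hurwitz's theorem leaves only the simple phase-shift
root. For large $L$ the lattice wave therefore attracts all nearby histories
exponentially, up to a phase shift \cite{hale}.

These results give a simple picture at long delays. By Eq.~(\ref{Kc1}), $K_{c1}$
tends to $1.398\ldots\times w$. By (B), the upper boundary for locked patterns
whose frequency stays away from zero is $K_{c2}=\pi w$. Between these values a
slow planar solution and fast rolls are both stable. In particular, for each
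$K/w$ some plane wave is stable at all sufficiently long delays.

The proof of (B)(i) also identifies what destroys the patterns. A fast pattern
produces almost no mean field, and the limiting equation $H(\zeta,k)=2iw/K$ has
the form of the dispersion relation of an incoherent population \cite{ys,loa}.
The growing mode adds to $e^{i\theta}$ a slow component, of frequency
$O(v/r_0)$. This agrees qualitatively with the slow planar background seen around
a spiral near $K_{c2}$ in Ref.~\cite{jkm}.

To conclude, we have proved the conjectured criterion for synchrony in the
continuum model and found its constant, obtained the long-delay limit $\pi w$ of
the upper boundary, and constructed vortex lattices of every angle. The last
result shows that plane waves are not the only locked states of the continuum,
contrary to the argument of Ref.~\cite{jkm}. Several questions remain open. The
value $2.26$ was measured on a finite lattice, and we have not analyzed its
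difference from $\Theta_c$. Result (B) is asymptotic, so it does not locate
$K_{c2}$ at the moderate delays that were simulated. It also does not exclude
slow patterns with $\Omega=O(v/r_0)$, or states that are not locked. Finally, the
vortex lattices are unstable at long delays for $K>\pi w$ by (B)(i), but we have
not determined their stability at weaker coupling.

\begin{thebibliography}{99}
\bibitem{abs} Excluding roots by an inequality that does not involve the time
scale is in the spirit of delay-independent stability tests; see
Ref.~\cite{ruschel} for such a test on rings.
\bibitem{ansatz} On the square torus, mean fields of this type are known from
spiral chimeras with trigonometric coupling kernels and no delay \cite{torus}.
\end{thebibliography}

\end{document}
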